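\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Permutation classes without a Wilf collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albert, Jel\'{\i}nek and Opler showed that Wilf collapse is very common among
permutation classes. We prove that it is not universal. In fact, every proper
class is contained in a proper class in which no two sufficiently long
patterns are Wilf-equivalent. Classes without a Wilf collapse exist inside
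the class of 321-avoiding permutations, and at every possible growth rate
above $\kappa\approx 2.20557$. We also give a finitely based class of
exponential growth that has no exponential Wilf collapse.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ and $q$ be permutations. If some subsequence of $p$ is
order-isomorphic to $q$, then $p$ {\em contains} the pattern $q$, and that
subsequence is a {\em copy} of $q$. Otherwise $p$ {\em avoids} $q$. For
instance, 314 is a copy of 213 in 35142, while 35142 avoids 123. A
{\em permutation class} is a set of permutations that includes every pattern
of each of its members, the empty one among them. A class is {\em proper} if
it omits some permutation, and {\em finitely based} if it can be defined by
avoiding finitely many patterns. We write $\Av(q)$ for the class of all
$q$-avoiding permutations.

Two members $q$ and $r$ of a class $\cC$ are {\em Wilf-equivalent in $\cC$}
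if, in every length, $\cC$ has as many members avoiding $q$ as it has members
avoiding $r$. Let $c_n$ be the number of members of $\cC$ of length $n$, and
let $w_n$ be the number of equivalence classes that they form. Then $\cC$
has a {\em Wilf collapse} if $w_n=o(c_n)$, and an {\em exponential Wilf
collapse} if $w_n=o(\rho^nc_n)$ for some $\rho<1$. The first notion is only
interesting if $c_n$ is unbounded, and the second if $c_n$ grows
exponentially.

Albert and Bouvel \cite{bouvel} found a Wilf collapse in $\Av(132)$ and its
symmetries. Albert and Li \cite{li} found one in every class of unbounded
growth defined by avoiding two patterns of length three. Albert,
Jel\'{\i}nek and Opler \cite{collapse} proved that every class of unbounded
growth with finitely many sum indecomposable members has a Wilf collapse,
which is exponential if the class is sum closed. They gave two more examples
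of exponential collapse in \cite{two}, and they asked in \cite{collapse}
whether $\Av(321)$ has a Wilf collapse.

These results leave a basic question open. Does {\em every} proper class of
unbounded growth have a Wilf collapse? To our knowledge, no class of unbounded
growth has been proved not to have one. As is pointed out in \cite{collapse},
it is hard to rule out accidental coincidences between counting sequences,
and a counterexample requires ruling out a great many of them.

In this paper, we answer that question in the negative. We show that every
proper class lies in a proper class for which $w_n=c_n$ for all large $n$
(Theorem \ref{rigid}). We also find classes without a Wilf collapse that are
sum closed (Theorem \ref{sumclosed}), that lie in $\Av(321)$ and grow almost
as fast as it does (Corollary \ref{principal}), or that have any possible
growth rate above $\kappa\approx 2.20557$ (Theorem \ref{growth}). These
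constructions may forbid infinitely many patterns. For finitely based classes
we prove less: we give one of exponential growth with $c_n/w_n=O(n^2)$, and
so with no exponential Wilf collapse (Theorem \ref{finite}). We do not decide
whether $\Av(321)$ itself has a Wilf collapse.

The idea of adjusting a counting sequence by keeping or removing members of
an infinite antichain is an old one. It was used to prescribe growth rates by
Albert and Linton \cite{linton}, Vatter \cite{every} and Bevan \cite{bevan},
and to obtain rational generating functions by Albert, Brignall and Vatter
\cite{large}. We attach the members of the antichain to the patterns that we
want to tell apart, which lets us adjust infinitely many counting sequences
in the same class.

\section{Preliminaries}
The {\em direct sum} $p\oplus q$ consists of a copy of $p$ followed by a copy
of $q$ with larger entries. In the {\em skew sum} $p\ominus q$, the copy of
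$q$ has the smaller entries. So $21\oplus 12=2134$ and $21\ominus 12=4312$. A
nonempty permutation is {\em sum indecomposable} if it is not the direct sum
of two nonempty permutations, and a class is {\em sum closed} if it is closed
under direct sums. The skew versions of these notions are defined in the same
way.

The {\em inversion graph} of $p$ has the entries of $p$ as its vertices, two
of them being adjacent if the larger one comes first. The {\em complement}
$p^c$ of a permutation $p$ of length $n$ is obtained by replacing each entry
$i$ by $n+1-i$. Complementation exchanges inversions with non-inversions, and
direct sums with skew sums. The following statements are immediate from the
definitions.

\begin{fact} \label{basic} {\em
The statements below hold, and so do their images under complementation.
\begin{enumerate}
\item A copy of a sum indecomposable pattern in $p\oplus q$ lies entirely in
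$p$ or entirely in $q$.
\item A permutation with a connected inversion graph is sum indecomposable.
In particular, so is the skew sum of two nonempty permutations.
\item If $p$ contains $q$, then the inversion graph of $q$ is isomorphic to
an induced subgraph of the inversion graph of $p$.
\end{enumerate}}
\end{fact}

We will also use the following consequence of the Marcus--Tardos theorem
\cite{marcus}, proved by B\'ona \cite[Lemma 6.1]{skew}.

\begin{fact} \label{ratio} {\em
For every infinite proper class there is a constant $K$ such that
$c_{n+1}\leq Kc_n$ for all $n\geq 1$.}
\end{fact}

An {\em antichain} is a set of permutations none of which contains another.
We will work with a standard family of infinite antichains, built from
increasing oscillations; see for instance \cite{every}. For $h\geq 2$,
consider the permutation
\[2\;\,4\;\,1\;\,6\;\,3\;\,8\;\,5\;\cdots\;(2h)\;(2h-3)\;(2h-1).\]
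It starts with 2 and ends in $2h-1$. Apart from these two, the entry $2j$ is
in position $2j-2$ and the entry $2j-1$ is in position $2j+1$. Its inversion
graph is the path $2,1,4,3,\ldots,2h,2h-1$.

Now fix a permutation $z$ of length $k\geq 2$. Replace the first and the last
entry of the displayed permutation by copies of $z$, each occupying
consecutive positions and consecutive values. Call the result $u_h$, and set
$v_h=u_h^c$.

\begin{example}
If $z=12$ and $h=3$, then we start with $241635$, and we get
$u_3=23518467$.
\end{example}

The $2h-2$ entries that were not replaced form the {\em spine} of $u_h$. In
the inversion graph, the spine is a path from the smallest entry of $u_h$ to
the largest one. The smallest entry is adjacent to all of the first copy of
$z$, and the largest entry to all of the last copy. We call these two sets of
$k+1$ entries the {\em ends} of $u_h$. Exactly one edge leaves each end.

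\begin{lemma} \label{antichain}
For $h\geq k+2$, the permutation $u_h$ is sum indecomposable, and each of its
entries is in at most $k+1$ inversions. Furthermore, the permutations $u_h$
and $v_h$ with $h\geq k+2$ are distinct and form an antichain.
\end{lemma}

\begin{proof}
The first sentence follows from our description of the inversion graph. By
complementation, it remains to show that $u_h$ avoids $u_i$ if
$k+2\leq i<h$, and that it avoids $v_i$ for all $i\geq k+2$.

Suppose that $u_h$ contains $u_i$. The spine of $u_i$ then gives a path with
$2i-2$ vertices in the inversion graph of $u_h$, and both endpoints of this
path have degree at least three. So both lie in ends of $u_h$. If they lie in
different ends, then the path includes the whole spine of $u_h$, which has
$2h-2>2i-2$ vertices. If they lie in the same end, then the path cannot leave
that end, so it has at most $k+1<2i-2$ vertices. Both are impossible.

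Finally, $v_i$ has length $2k+2i-2$, and each of its entries is in at most
$k+1$ non-inversions. So each is in at least $k+2i-4>k+1$ inversions, and
$u_h$ avoids $v_i$.
\end{proof}

\section{Separating Patterns}

We start with a general method of destroying Wilf-equivalences by passing to
a subclass. Then we choose classes to which the method can be applied.

\subsection{One pair at a time}
In this subsection, $U$ is a set of sum indecomposable permutations and $V$
is a set of skew indecomposable permutations. We assume that they are disjoint
and that $U\cup V$ is an infinite antichain. One of the two sets may be empty.

\begin{definition}
The members of $U\cup V$ are called {\em tails}. If $q$ is nonempty, $u\in U$
and $v\in V$, then $q\oplus u$ and $q\ominus v$ are {\em probes} of $q$, with
tails $u$ and $v$, respectively.

Two distinct members of a class $\cD$ of the same length form a
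{\em testable pair} in $\cD$ if one of them has infinitely many probes that
belong to $\cD$ and avoid the other.
\end{definition}

Our goal in this subsection is the following lemma.

\begin{lemma} \label{switch}
Let $\cD$ be a class. Then there is a set $S$ of probes with the following
property. If $\cC$ is the class of those members of $\cD$ that avoid every
element of $S$, then no two members of $\cC$ that form a testable pair in
$\cD$ are Wilf-equivalent in $\cC$.
\end{lemma}

Before proving it, we show that forbidding one probe does not interfere with
probes that have other tails.

\begin{proposition} \label{stable}
Let $s$ be a probe with tail $t$, and let $q$ be a nonempty permutation that
avoids $s$. Then every probe of $q$ whose tail is not $t$ avoids $s$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to consider a probe $q\oplus u$ with $u\neq t$.
Suppose that it contains a copy of $s$, and note that $u$ avoids $t$.

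If $s=p\oplus t$ with $t\in U$, then by Fact \ref{basic}, the entries that
play the role of $t$ all lie in $q$. The other entries of the copy precede
them, so they lie in $q$ as well. If $s=p\ominus t$ with $t\in V$, then $s$
itself is sum indecomposable. It cannot lie in $u$, so again it lies in $q$.
In both cases, $q$ contains $s$, which is a contradiction.
\end{proof}

\begin{proof} (of Lemma \ref{switch})
The idea is to give each testable pair a length of its own, to break the tie
at that length if there is one, and never to touch that length again.

There are countably many testable pairs, so we can put them in a list. We
define classes $\cD=\cD^{0}\supseteq\cD^{1}\supseteq\cdots$, each obtained
from the previous one by forbidding at most one probe. Let $\{q,r\}$ be the
$i$th pair, named so that infinitely many probes of $q$ belong to $\cD$ and
avoid $r$.

If $q\notin\cD^{i-1}$, then set $\cD^{i}=\cD^{i-1}$. Otherwise, choose one of
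these probes, say $s_i$, that is longer than all the probes chosen earlier and
whose tail differs from all their tails. As $q$ avoids the probes forbidden
so far, Proposition \ref{stable} shows that $s_i\in\cD^{i-1}$. Let $\ell_i$ be
the length of $s_i$. Among the members of $\cD^{i-1}$ of length $\ell_i$,
count those that avoid $q$ and those that avoid $r$.

\begin{enumerate}
\item[Case 1] If the two numbers are different, then set
$\cD^{i}=\cD^{i-1}$.
\item[Case 2] If they are equal, then put $s_i$ into $S$ and set
$\cD^{i}=\cD^{i-1}\cap\Av(s_i)$. The only permutation of length $\ell_i$ that
we lose is $s_i$ itself, which contains $q$ and avoids $r$. So the first
number does not change, and the second drops by one.
\end{enumerate}

In both cases, the two numbers are different in $\cD^{i}$. Every probe that
is forbidden later is longer than $\ell_i$, so $\cC=\bigcap_j\cD^{j}$ has the
same members of length $\ell_i$ as $\cD^{i}$. If $q$ and $r$ belong to $\cC$,
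then certainly $q\in\cD^{i-1}$, and it follows that $q$ and $r$ are not
Wilf-equivalent in $\cC$.
\end{proof}

\subsection{Why Wilf collapse can fail completely}
The main result of this section shows that the trivial bound $w_n\leq c_n$
can be attained for all large $n$.

\begin{theorem} \label{rigid}
Every proper class $\cB$ is contained in a proper class $\cC$ of exponential
growth such that $w_n=c_n$ for all sufficiently large $n$.
\end{theorem}

For the proof, we need to know that the tails of Lemma \ref{antichain} can
tell any two long patterns apart.

\begin{proposition} \label{long}
Let $q$ and $r$ be distinct permutations of the same length $n\geq 2k+4$. Then
either $q\oplus u_h$ avoids $r$ for all $h\geq k+2$, or $q\ominus v_h$ avoids
$r$ for all $h\geq k+2$.
\end{proposition}

\begin{proof}
Note that $q$ avoids $r$. Suppose that $r$ is sum indecomposable and has an
entry that is in at least $k+2$ inversions. Then $u_h$ avoids $r$ by Lemma
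\ref{antichain}, so $q\oplus u_h$ avoids $r$ by Fact \ref{basic}. Similarly,
if $r$ is skew indecomposable and has an entry that is in at least $k+2$
non-inversions, then $q\ominus v_h$ avoids $r$. We check that one of these
two situations always occurs.

\begin{enumerate}
\item[Case 1] When $r$ is a skew sum of two nonempty parts. Then $r$ is sum
indecomposable, and each entry of a part of minimum length is in at least
$n/2\geq k+2$ inversions.
\item[Case 2] When $r$ is a direct sum of two nonempty parts. This is the
complement of Case 1.
\item[Case 3] When $r$ is both sum indecomposable and skew indecomposable.
The first entry of $r$ is followed by at least $2k+3$ entries, so it is in at
least $k+2$ inversions or in at least $k+2$ non-inversions. \qedhere
\end{enumerate}
\end{proof}

\begin{proof} (of Theorem \ref{rigid})
Choose a permutation $g\notin\cB$ of length at least three. Let
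$z=g\oplus g^c$, let $k$ be its length, and set
\begin{equation} \label{tails}
U=\{u_h : h\geq k+2\},\qquad V=\{v_h : h\geq k+2\}.
\end{equation}
By Lemma \ref{antichain}, these sets can serve as tails. Both $z$ and $z^c$
contain $g$, so every tail, and hence every probe, contains $g$.

Let $y$ be obtained from 2413 by replacing each of its four entries by a copy
of $z$. The inversion graphs of $y$ and $y^c$ are connected, so $y$ is both
sum and skew indecomposable. Therefore, $\cD=\Av(y)$ is closed under direct
sums and skew sums. The entries that replace 4 are in at least $2k>k+1$
inversions, and those that replace 2 are in at least $2k$ non-inversions. So
all tails avoid $y$. It follows that every probe of a member of $\cD$ belongs
to $\cD$. By Proposition \ref{long}, any two distinct members of $\cD$ of the
same length $n\geq 2k+4$ form a testable pair.

Let $\cC$ be the subclass of $\cD$ provided by Lemma \ref{switch}. Then $\cC$
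is proper, and $w_n=c_n$ for $n\geq 2k+4$. As $y$ and all probes contain $g$,
we have $\cB\subseteq\Av(g)\subseteq\cC$. Finally, $g$ contains a pattern of
length three, so $c_n$ is at least the $n$th Catalan number.
\end{proof}

If we only forbid skew sums, then we get a sum closed example.

\begin{theorem} \label{sumclosed}
Every proper class $\cB$ is contained in a proper sum closed class $\cC$ of
exponential growth for which $c_n/w_n$ is bounded.
\end{theorem}

\begin{proof}
Repeat the last construction with the same $\cD$ and $V$, but with
$U=\emptyset$. Again, $\cB\subseteq\Av(g)\subseteq\cC\subseteq\Av(y)$. Now $y$
and all probes are sum indecomposable, so $\cC$ is sum closed. In particular,
$\cC$ has $c_{n-1}$ members of length $n$ that end in $n$.

Let $q$ and $r$ be two of them, where $n\geq k+3$. Then $r$ is skew
indecomposable, and its last entry is in at least $k+2$ non-inversions. So all
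probes $q\ominus v_h$ avoid $r$, and the pair is testable. This proves that
$w_n\geq c_{n-1}$, and our claim follows from Fact \ref{ratio}.
\end{proof}

\subsection{Subclasses of a given class}
So far we have enlarged a given class. Next we show that Wilf collapse also
fails in large subclasses of many familiar classes. The {\em growth rate} of a
class is $\lim_n c_n^{1/n}$, if this limit exists. It exists for every
infinite proper sum closed class, by Fekete's lemma and \cite{marcus}.

\begin{theorem} \label{sub}
Let $\cD$ be a proper sum closed class of growth rate $\gamma$ that contains
an infinite antichain, and let $\varepsilon>0$. Then $\cD$ has a subclass
$\cC$ of exponential growth for which $c_n/w_n$ is bounded and
$\liminf_n c_n^{1/n}>\gamma-\varepsilon$.
\end{theorem}

\begin{proof}
Let $d_n$ be the number of members of $\cD$ of length $n$. Choose $m\geq 2$
with $d_m^{1/m}>\gamma-\varepsilon$. As $\cD$ is sum closed and contains 21,
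we have $d_m\geq 2$.

Higman's lemma \cite{higman} says that the finite sequences over a
well-quasi-ordered set are well-quasi-ordered by embedding. Every permutation
is the direct sum of a sequence of sum indecomposable ones, so $\cD$ must
contain an infinite antichain of sum indecomposable permutations. We may
assume that all of them are longer than $m$. Set one of them aside, call it
$t$, and let $\ell$ be its length. Let $U$ consist of the others, let
$V=\emptyset$, and let $\cC$ be the class provided by Lemma \ref{switch}.

We now use Proposition \ref{stable} twice, with $U\cup\{t\}$ as the set of
tails. First, if $p\in\cC$ is nonempty, then $p\oplus t$ avoids all the
forbidden probes, so $p\oplus t\in\cC$. Second, let $q=p\oplus t$ and
$r=p'\oplus t$ be two distinct permutations of this form and of the same
length. As $q$ avoids the probe $r$, so does $q\oplus u$ for all $u\in U$.
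Since $q\oplus u\in\cD$, the pair $\{q,r\}$ is testable. Therefore,
$w_n\geq c_{n-\ell}$ for $n>\ell$, and $c_n/w_n$ is bounded by Fact
\ref{ratio}.

Finally, a direct sum of members of $\cD$ of length at most $m$ avoids all
tails, so it belongs to $\cC$. Hence $c_n\geq d_m^{\lfloor n/m\rfloor}$, which
proves the statements on growth.
\end{proof}

\begin{corollary} \label{principal}
Let $q$ be a pattern of length at least three other than $132$, $213$, $231$
and $312$. Then the conclusion of Theorem \ref{sub} holds for $\cD=\Av(q)$. In
particular, for every $\varepsilon>0$, the class $\Av(321)$ has a subclass
without a Wilf collapse for which $\liminf_n c_n^{1/n}>4-\varepsilon$.
\end{corollary}

\begin{proof}
Taking complements if necessary, we may assume that $q$ is sum
indecomposable, so that $\Av(q)$ is sum closed. Atkinson, Murphy and
Ru\v{s}kuc \cite{atkinson} proved that $\Av(q)$ contains an infinite antichain
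for all the patterns $q$ in question. For $q=321$, we can take the
permutations $u_h$ with $z=12$, whose inversion graphs have no triangles.
\end{proof}

\section{A Finitely Based Class}
Lemma \ref{switch} gives no bound on the number of patterns that it forbids.
In this section, we use generating functions instead of antichains, and we
find a finitely based class whose equivalence classes are small on average.

Let $\cF$ be the class of all direct sums of copies of 1 and 21. We call these
summands {\em blocks}. The generating function of $\cF$ is
\[F=F(x)=\frac{1}{1-x-x^2},\]
and its coefficients are of order $\varphi^n$, where
$\varphi=(1+\sqrt5)/2$. Our example is the class
\[\cE=\{(p\ominus p')\oplus p'' : p,p',p''\in\cF\},\]
where any of the three parts may be empty. Its members are {\em separable},
that is, they can be built from single entries by direct and skew sums. Every
class of separable permutations is finitely based \cite{atkinson}, so $\cE$ is
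finitely based. We will prove the following theorem.

\begin{theorem} \label{finite}
No two distinct members of $\cF$ that start with the block $21$ are
Wilf-equivalent in $\cE$. Consequently, $\cE$ has growth rate $\varphi$ and
satisfies $c_n/w_n=O(n^2)$, so it has no exponential Wilf collapse.
\end{theorem}

Informally, the reason is that $p$ and $p'$ offer two places for an initial
segment of a pattern. When we subtract the permutations in which both places
work, that initial segment is counted twice and the rest of the pattern is
counted once. This makes the order of the blocks visible.

\subsection{A formula for containment}
Let $q=q_1\oplus q_2\oplus\cdots\oplus q_L$, where each $q_i$ is a block. Set
\[\mu_i=\begin{cases} x+x^2 & \mbox{if } q_i=1,\\
x^2/(1-x) & \mbox{if } q_i=21,\end{cases}
\qquad\mbox{and}\qquad M_j=\mu_1\mu_2\cdots\mu_j.\]

We first count the members of $\cF$ that contain $q$, by the greedy argument
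of \cite{collapse}. In a copy of $q$, distinct blocks of $q$ lie in distinct
blocks of the larger permutation. A block 1 fits into any block, while a block
21 only fits into 21. Let us match each $q_i$ as far to the left as possible.
If $q_i=1$, then this uses up one arbitrary block. If $q_i=21$, then it uses
up any number of blocks 1, followed by a block 21. In both cases, the blocks
used up have generating function $\mu_i$, and what remains at the end is
arbitrary. So the members of $\cF$ that contain $q$ have generating function
$M_LF$. Note that this does not depend on the order of the blocks.

\begin{lemma} \label{formula}
Let $T_q$ be the generating function of the members of $\cE$ that contain $q$,
and let $H=(F-1)^2-x^2-x^3$. Then
\begin{equation} \label{explicit}
T_q=M_LF\left(1+\frac{H}{\mu_1}+2F(F-1)\sum_{j=2}^L(1-\mu_j)
-F^2\sum_{j=2}^L(1-\mu_j)M_j\right).
\end{equation}
\end{lemma}

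\begin{proof}
Call a permutation a {\em head} if it has length at least three and is of the
form $p\ominus p'$, with $p$ and $p'$ nonempty members of $\cF$. Heads are sum
indecomposable. So the members of $\cE\setminus\cF$ are precisely the direct
sums $s\oplus p''$ of a head $s$ and a member $p''$ of $\cF$, and this
decomposition is unique.

The only member of $\cF$ that is a skew sum of two nonempty permutations is
21. It follows that a head determines $p$ and $p'$, with the single exception
of $321=21\ominus 1=1\ominus 21$. Removing the pair $(1,1)$ and one of the two
pairs that give 321, we see that heads have generating function $H$.

For $1\leq j\leq L$, let $H_j$ be the generating function of the heads that
contain $q_1\oplus\cdots\oplus q_j$, and let $H_{L+1}=0$. Every head contains
21, so $H_1=H$. If $j\geq 2$, then $q_1\oplus\cdots\oplus q_j$ is skew
indecomposable, so it occurs in $p\ominus p'$ if and only if it occurs in $p$
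or in $p'$. It does not occur in 21 or in 321. By inclusion and exclusion,
\begin{equation} \label{heads}
H_j=2M_jF(F-1)-M_j^2F^2 \qquad (2\leq j\leq L).
\end{equation}

Let $s$ be a head, and let $j$ be the largest index for which $s$ contains
$q_1\oplus\cdots\oplus q_j$. Then $s\oplus p''$ contains $q$ if and only if
$p''$ contains $q_{j+1}\oplus\cdots\oplus q_L$. Such permutations $p''$ have
generating function $M_LF/M_j$. Therefore,
\begin{eqnarray*}
T_q & = & M_LF+\sum_{j=1}^L(H_j-H_{j+1})\frac{M_LF}{M_j}\\
& = & M_LF\left(1+\frac{H}{\mu_1}+\sum_{j=2}^L H_j\,\frac{1-\mu_j}{M_j}\right),
\end{eqnarray*}
and (\ref{explicit}) follows from (\ref{heads}).
\end{proof}

\begin{example}
For $q=213$, formula (\ref{explicit}) gives $T_q=x^3+8x^4+\cdots$. The eight
permutations of length four are $2134$, $1324$, $2143$, $3214$, $2314$,
$3124$, $3241$ and $4213$.
\end{example}

\subsection{Why the formula determines the pattern}

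\begin{proof} (of Theorem \ref{finite})
Let $q_1=21$. Patterns that are Wilf-equivalent in $\cE$ have the same series
$T_q$, so it suffices to recover $q$ from the rational function $T_q$. First
we find how many blocks of each kind $q$ has, and then we find their order.

The length of $q$ is the order of vanishing of $T_q$ at $x=0$. Now consider
$x=-1$. There $F=1$ and $H=0$, while $\mu_i=0$ if $q_i=1$ and $\mu_i=1/2$ if
$q_i=21$. So the expression in large parentheses in (\ref{explicit}) takes the
value
\[1-\sum_{j=2}^L(1-\mu_j(-1))M_j(-1)\geq 1-\sum_{j\geq 2}2^{-j}=\frac12.\]
Hence $T_q$ vanishes at $x=-1$ to the same order as $M_L$, and that order is
the number of blocks of $q$ that are equal to 1. So we know the number of
blocks of each kind. This determines $L$, the product $M_L$, and the sum
$\sum_{j=2}^L(1-\mu_j)$. By (\ref{explicit}), we then know
\[R=\sum_{j=2}^L(1-\mu_j)M_j.\]

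Suppose that we have found $q_1,\ldots,q_i$, where $1\leq i<L$. Subtract the
terms with $j\leq i$ from $R$, and divide by $M_i$. As no $\mu_j$ has a
constant term, what we get is
\[\sum_{j=i+1}^L(1-\mu_j)\mu_{i+1}\cdots\mu_j=\mu_{i+1}\,(1+O(x)).\]
This series starts with $x$ if $q_{i+1}=1$, and with $x^2$ if $q_{i+1}=21$. So
we have found $q_{i+1}$, and by induction, $T_q$ determines $q$.

It follows that $w_n\geq[x^{n-2}]F$, which is of order $\varphi^n$. On the
other hand, $c_n\leq[x^n]F^3=O(n^2\varphi^n)$. This proves the remaining
statements.
\end{proof}

\section{Growth Rates}
The class of Theorem \ref{rigid} can grow much faster than the class $\cB$
with which we started. If we only want to rule out a Wilf collapse, then we
can usually keep the growth rate of $\cB$. Let $\kappa\approx 2.20557$ be the
real root of $x^3-2x^2-1$.

\begin{theorem} \label{growth}
Every proper class $\cB$ of growth rate $\gamma>\kappa$ is contained in a
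class $\cC$ of growth rate $\gamma$ that has no Wilf collapse.
\end{theorem}

\begin{proof}
Let $b_n$ be the number of members of $\cB$ of length $n$. Choose $g$ and $z$
as in the proof of Theorem \ref{rigid}, and use the tails (\ref{tails}). This
time, let $\cD$ consist of all patterns of probes of members of $\cB$, and let
$\cC$ be the subclass provided by Lemma \ref{switch}. All probes contain $g$,
so $\cB\subseteq\cC$. By Proposition \ref{long}, any two distinct members of
$\cB$ of the same length $n\geq 2k+4$ form a testable pair in $\cD$. So
$w_n\geq b_n$ for these $n$.

Next we bound $c_n$. Let $e_m$ be the number of permutations of length $m$
that are contained in some $u_h$. We claim that $e_m=O(\kappa^m)$. A set of
spine entries is a union of paths of the inversion graph, and its pattern is
the direct sum of the patterns of these paths. The pattern of such a path is
determined by its number of vertices and by the parity of its starting place
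along the spine. So there is one such pattern of length one, one of length
two, and at most two of each larger length. Hence the number of patterns of
length $m$ that occur in spines is at most
\[[x^m]\frac{1}{1-x-x^2-\frac{2x^3}{1-x}}=[x^m]\frac{1-x}{1-2x-x^3}
=O(\kappa^m).\]
A pattern of $u_h$ is determined by the pattern of its spine entries together
with the entries that it uses in the two ends. There are at most $2^{2k+2}$
choices for the latter, and our claim follows.

Every member of $\cD$ is of the form $p\oplus t$ or $p\ominus t^c$, where
$p\in\cB$ and $t$ is a pattern of some $u_h$. So there is a constant $A$ such
that
\begin{equation} \label{convolution}
b_n\leq c_n\leq 2\sum_{j=0}^n b_je_{n-j}\leq A\sum_{j=0}^n b_j\kappa^{n-j}.
\end{equation}
As $\gamma>\kappa$, this shows that $\cC$ has growth rate $\gamma$.

Finally, choose $\lambda$ with $\kappa<\lambda<\gamma$. The sequence
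$b_n\lambda^{-n}$ is unbounded, so there are infinitely many $n$ for which
$b_j\leq b_n\lambda^{j-n}$ holds for all $j\leq n$. For all large $n$ with
this property, (\ref{convolution}) yields
\[c_n\leq\frac{A\,b_n}{1-\kappa/\lambda}\leq\frac{A\,w_n}{1-\kappa/\lambda}.\]
So $w_n/c_n$ does not tend to zero.
\end{proof}

Bevan \cite{bevan} proved that every real number that is at least
$\lambda_B\approx 2.35698$ is the growth rate of a permutation class. So we
get the following.

\begin{corollary}
Every real number $\gamma\geq\lambda_B$ is the growth rate of a permutation
class without a Wilf collapse.
\end{corollary}

\section{Further Directions}

By Corollary \ref{principal}, if $\Av(321)$ does have a Wilf collapse, then it
does not pass this property on to all of its large subclasses. Our method says
nothing about $\Av(321)$ itself, since it needs the freedom to forbid
arbitrarily long patterns. Theorem \ref{finite} does without that freedom, but
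it loses a factor of $n^2$.

\begin{question}
Is there a finitely based class of unbounded growth without a Wilf collapse?
\end{question}

Vatter \cite{small} proved that classes of growth rate less than $\kappa$
contain no infinite antichains. So the bound in Theorem \ref{growth} cannot be
lowered by a different choice of tails. On the other hand, exponential Wilf
collapse already fails at the growth rate $\varphi$.

\begin{question}
Does every class of unbounded growth whose growth rate is at most $\kappa$
have a Wilf collapse?
\end{question}

\end{document}
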